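\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, bbm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ini}{in}
\newcommand{\field}{\mathbbm{k}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}

\title{Stanley--Reisner rings of centrally symmetric spheres:\\ lower bounds without a Lefschetz element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stanley proved in 1987 that every centrally symmetric simplicial $d$-polytope satisfies $g_i\ge\binom di-\binom d{i-1}$ for $i\le d/2$. We prove this sharp inequality for all centrally symmetric simplicial $(d-1)$-spheres and all $i\le (d+3)/4$. For $i\le d/4$ we show that equality propagates to all higher $g$-numbers and forces the sphere to contain the $(d-i)$-skeleton of a $d$-dimensional cross-polytope. In the remaining degrees we obtain a weaker, exponential bound. We also show that the algebraic statement behind Stanley's proof is false for spheres: an Artinian reduction that respects the symmetry as his does need not have a Lefschetz element, however generic it is. Our proof replaces the Lefschetz property by a linear version of Hall's marriage condition in characteristic two.
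\end{abstract}

\section{Introduction}

Most known inequalities between consecutive $h$-numbers of a simplicial sphere $\Delta$ come from a Lefschetz element in an Artinian reduction of the Stanley--Reisner ring $\field[\Delta]$. When the reduction and the Lefschetz element respect a group action, there is one inequality for each isotypic component. The basic example concerns centrally symmetric (cs) polytopes \cite{St87}. Here $g_i=h_i-h_{i-1}$.

\begin{theorem}[Stanley]\label{Stanley}
If $\Delta$ is the boundary complex of a cs simplicial $d$-polytope, then for $1\le i\le d/2$,
\begin{equation}\label{bound}
g_i(\Delta)\ge\binom di-\binom d{i-1}.
\end{equation}
\end{theorem}

The cross-polytope attains equality for every $i$. Novik and Zheng \cite{NZ} proved the following about the equality case, confirming a conjecture from \cite{KNNZ}.

\begin{theorem}[Novik--Zheng]\label{NovikZheng}
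If a cs simplicial $d$-polytope attains equality in \eqref{bound} for some $i$, then it attains equality for every $j$ with $i\le j\le d/2$.
\end{theorem}

Sawaske \cite{Saw} computed the equivariant Hilbert series of Artinian reductions of Buchsbaum complexes with a free action of $\ZZ/p\ZZ$, and he conjectured an equivariant form of the $g$-inequalities for manifolds. For a cs sphere and an antisymmetric linear system of parameters, the two isotypic components in degree $i$ have dimensions $\frac12\left(h_i\pm\binom di\right)$. In this case his conjecture says exactly that \eqref{bound} holds for spheres.

The ordinary $g$-conjecture has since been proved \cite{Adi, PP, APP, KX}. Those proofs require generic parameters, whereas symmetry ties the coefficients of each vertex to those of its antipode. The case $i=1$ of \eqref{bound} is trivial, and the only other case for general spheres that we know of in the literature is the following result of \cite{CJT}, proved by rigidity theory.

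\begin{theorem}[Cruickshank--Jackson--Tanigawa]
Every cs pseudomanifold of dimension $d-1\ge2$ satisfies $g_2\ge\binom d2-d$.
\end{theorem}

Our main goal is to prove \eqref{bound} in the lower half of the conjectured range.

\begin{theorem}\label{Main}
Let $\Delta$ be a cs simplicial sphere, or more generally a cs $\FF_2$-homology sphere, of dimension $d-1\ge1$. Then \eqref{bound} holds for $1\le i\le (d+3)/4$.
\end{theorem}

We do not settle the range $(d+3)/4<i\le d/2$. Our results are as follows.
\begin{itemize}\itemsep0em
\item \textit{A substitute for the Lefschetz property:} In a symmetric Artinian reduction in characteristic two, the invariant linear forms jointly carry each subspace of low degree onto a subspace at least as large (Theorem \ref{Expansion}). This gives Theorem \ref{Main}. It also gives \eqref{bound} for any $i\le d/2$, unless $\Delta$ contains two disjoint symmetric copies of the boundary of the $(d+2-2i)$-dimensional cross-polytope (Theorem \ref{Criterion}).
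\item \textit{Further applications to $g$-vectors:} Theorem \ref{NovikZheng} holds for spheres when $i\le d/4$, and equality forces $\Delta$ to contain a large skeleton of the cross-polytope (Theorem \ref{Equality}). For all $i\le d/2$ we prove a lower bound on $g_i$ that is exponential in $i$ (Theorem \ref{AllDegrees}).
\item \textit{Failure of the equivariant Lefschetz property:} There is a cs PL sphere for which no symmetric or antisymmetric linear system of parameters, over any field, admits a Lefschetz element (Theorem \ref{Counterexample}). The same sphere shows that the conclusion of Theorem \ref{Expansion} can fail for some $i\le d/2$.
\end{itemize}

Section \ref{sect:prelim} fixes notation and proves three preparatory lemmas. Section \ref{sect:main} contains the algebraic theorem, and Section \ref{sect:app} its consequences for face numbers. The counterexample is built in Section \ref{sect:counter}, and Section \ref{sect:comments} discusses what remains open.

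\section{Preliminaries}\label{sect:prelim}

\subsection{Combinatorics and topology}

Let $\Delta$ be a $(d-1)$-dimensional simplicial complex with $f_j$ faces of dimension $j$. Its \textbf{$h$-numbers} are defined by $\sum_ih_it^{d-i}=\sum_if_{i-1}(t-1)^{d-i}$. We call $\Delta$ an \textbf{$\FF_2$-homology sphere} if the link of every face $\sigma$, including $\sigma=\emptyset$, has the $\FF_2$-homology of a $(d-1-|\sigma|)$-sphere.

The complex $\Delta$ is \textbf{centrally symmetric} if it has a simplicial involution $\tau$ that fixes no non-empty face. We then label the vertices by $\pm[n]=\{\pm1,\ldots,\pm n\}$ so that $\tau v=-v$. No face contains both $v$ and $-v$. In particular, $n\ge d$.

A \textbf{signing} of $S\subset[n]$ is a subset of $\pm S$ containing exactly one of $v,-v$ for each $v\in S$. The signings of $S$ are the facets of a sphere $C_S$, the boundary of an $|S|$-dimensional cross-polytope. Put
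\[
\cC_k(\Delta):=\{S\subset[n]:|S|=k\text{ and }C_S\subset\Delta\}.
\]
A family of sets is \textbf{intersecting} if any two of its members meet. The next lemma is a form of the Borsuk--Ulam theorem, with the classical proof by chains.

\begin{lemma}\label{BU}
Let $\Delta$ be a cs $\FF_2$-homology $(d-1)$-sphere. If $C_S$ and $C_T$ are subcomplexes of $\Delta$, then $|S\cup T|\le d$.
\end{lemma}

\begin{proof}
Replacing $T$ by $T\setminus S$, we may assume that $S$ and $T$ are disjoint. We may also assume that both are non-empty. Write $T=\{v_0,\ldots,v_m\}$, and suppose that $m\ge d-|S|$. Let $\Delta'\supset C_T$ be the subcomplex induced on the vertices outside $\pm S$. Since $C_S$ is an induced $(|S|-1)$-sphere, Alexander duality gives $\widetilde H_j(\Delta';\FF_2)=0$ for $j\ge m$.

Let $N=1+\tau$ act on the $\FF_2$-chains of $\Delta'$. For $j\le m$, let $c_j$ be the sum of those signings of $\{v_0,\ldots,v_j\}$ that contain $v_j$. Then $\partial c_j=Nc_{j-1}$ for $j\ge1$, and $Nc_j$ is a reduced cycle. By the vanishing of homology, the sequence can be continued so that $\partial c_j=Nc_{j-1}$ for all $j\ge1$.

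We now find chains $b_j$ with $c_j=Nb_j+\partial b_{j+1}$, by descending induction. For $j\ge d$ take $b_j=0$. If the equation holds for some $j\ge1$, then $N(c_{j-1}+\partial b_j)=0$. Since $\tau$ acts freely, $c_{j-1}+\partial b_j=Nb_{j-1}$ for some $b_{j-1}$. In the end $c_0=Nb_0+\partial b_1$ is a sum of an even number of vertices, although $c_0=v_0$.
\end{proof}

\subsection{Modules and group actions}

Let $\field$ have characteristic two, and let $W$ be a finite-dimensional $\field$-vector space with a linear involution $\tau$. The operator $N=1+\tau$ satisfies $N^2=0$. In place of isotypic components we use the \textbf{Tate cohomology} $\widehat H(W):=\ker N/\im N$, which satisfies
\begin{equation}\label{dimW}
\dim W=2\dim NW+\dim\widehat H(W).
\end{equation}
If $\tau$ permutes a basis of $W$, then $\dim\widehat H(W)$ is the number of fixed basis vectors. If $0\to W'\to W\to W''\to0$ is exact and equivariant and $\widehat H(W)=0$, then $\widehat H(W')\cong\widehat H(W'')$ by the long exact sequence.

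\subsection{Stanley--Reisner rings}

The \textbf{Stanley--Reisner ring} $\field[\Delta]$ is the polynomial ring with one variable $x_v$ for each vertex, modulo the ideal $I_\Delta$ generated by the monomials $x_\sigma=\prod_{v\in\sigma}x_v$ with $\sigma\notin\Delta$. We use the following facts from \cite[Section II.5 and Lemma III.2.4]{St96}. Linear forms $\Theta=(\theta_1,\ldots,\theta_d)$ are a \textbf{linear system of parameters} (l.s.o.p.) if their restrictions to each facet have full rank. In that case $A=\field[\Delta]/(\Theta)$ is spanned by the $x_\sigma$ with $\sigma\in\Delta$. If $\Delta$ is a homology sphere over $\field$, then $\Theta$ is a regular sequence, $\dim A_j=h_j$, and multiplication $A_j\times A_{d-j}\to A_d\cong\field$ is a perfect pairing. We fix a non-zero linear map $\int\colon A\to\field$ that vanishes outside degree $d$.

\begin{lemma}\label{Smith}
Let $\Delta$ be cs, let $\field$ have characteristic two, and let $R=\field[\Delta]$. Let $\theta_1,\ldots,\theta_s$ be distinct linear forms that are permuted by $\tau$. Suppose that multiplication by each $\theta_j$ is injective on $R/(\theta_1,\ldots,\theta_{j-1})$ in all degrees less than $i$. Then
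$\dim\widehat H\bigl((R/(\theta_1,\ldots,\theta_s))_i\bigr)$
is the number of $\tau$-invariant $i$-element subsets of $\{\theta_1,\ldots,\theta_s\}$.
\end{lemma}

\begin{proof}
Let $V$ be the vector space with basis $\theta_1,\ldots,\theta_s$. The hypothesis makes the degree $i$ part of the Koszul complex,
\[
0\to\Lambda^iV\to\Lambda^{i-1}V\otimes R_1\to\cdots\to R_i\to(R/(\theta_1,\ldots,\theta_s))_i\to0,
\]
exact, and its maps are equivariant. No non-zero monomial of positive degree in $R$ is fixed by $\tau$, so $\widehat H(\Lambda^{i-j}V\otimes R_j)=0$ for $j\ge1$. The two end terms therefore have isomorphic Tate cohomology.
\end{proof}

Suppose now that $\field=\FF_2(a)$ is the field of rational functions in a finite set $a$ of indeterminates. Define an additive map $\varphi$ on $\FF_2[a,x]$ by sending a monomial to its square root if all of its exponents are even, and to zero otherwise. Then
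\[
\varphi(f^2g)=f\varphi(g).
\]
The map $\varphi$ preserves the squarefree monomial ideal $I_\Delta$. Setting $\varphi(g/c)=\varphi(gc)/c$ for $0\ne c\in\FF_2[a]$ gives an additive map $\varphi\colon\field[\Delta]\to\field[\Delta]$ with the same property.

\begin{lemma}\label{Frobenius}
Let $\field=\FF_2(a)$ and $u,f,g\in\field[\Delta]$. If $u^2f\in(\Theta)$, then $u\,\varphi(fg\theta_1\cdots\theta_d)\in(\Theta)$.
\end{lemma}

\begin{proof}
We have $u^2fg\theta_1\cdots\theta_d\in(\theta_1^2,\ldots,\theta_d^2)$. Apply $\varphi$.
\end{proof}

\begin{remark}
Lemma \ref{Frobenius} is a version of the anisotropy method of Papadakis and Petrotou \cite{PP}; see also \cite{APP, KX}. The role of the Frobenius map in that method is studied in \cite{AKOPP}.
\end{remark}

\section{The main theorem: a substitute for the Lefschetz property}\label{sect:main}

In this section and the next, $\Delta$ is a cs $\FF_2$-homology $(d-1)$-sphere on $\pm[n]$, and $\cC_k=\cC_k(\Delta)$. Let $\field=\FF_2(a_{jv}:0\le j\le d,\ v\in[n])$, and put
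\[
z_v=x_v+x_{-v},\qquad \theta_j=\sum_{v\in[n]}a_{jv}z_v,\qquad e_j=\sum_{v\in[n]}a_{jv}x_v.
\]
The vertices of a facet lie in distinct orbits, so $\Theta=(\theta_1,\ldots,\theta_d)$ is an l.s.o.p. The extra form $\theta_0$ is needed only for the later applications. The involution $\tau$ acts $\field$-linearly on $A=\field[\Delta]/(\Theta)$. Since $Ne_j=\theta_j$, the space
\[
B:=\operatorname{span}_\field\{z_1,\ldots,z_n,e_1,\ldots,e_d\}\subset A_1
\]
consists of invariants. For a subspace $U\subset A_j$, let $BU\subset A_{j+1}$ be the span of all products $bu$ with $b\in B$ and $u\in U$.

\begin{theorem}\label{Expansion}
Let $1\le i\le d/2$, and suppose that $\cC_{d+2-2i}$ is intersecting. Then
\[
\dim BU\ge\dim U\qquad\text{for every subspace }U\subset A_{i-1}.
\]
The hypothesis on $\cC_{d+2-2i}$ always holds when $i\le(d+3)/4$.
\end{theorem}

\begin{remark}
A single element of $B$ would not suffice. For the cross-polytope, $A=\field[x_1,\ldots,x_d]/(x_1^2,\ldots,x_d^2)$, and every linear form has square zero. Conditions like that of Theorem \ref{Expansion} appear as the matching property in \cite{HWW}, and they characterize full noncommutative rank \cite{FR}.
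\end{remark}

The proof has three steps. A minimal counterexample $U$ satisfies $U\cdot BU=0$. Lemma \ref{Frobenius} then shows that the elements of $U$ have leading terms supported on large cross-polytopes in $\Delta$. On these leading terms the $e_j$ act by taking shadows, and an intersecting family has a large shadow.

The first step is the standard argument that a destabilizing subobject of a self-dual object is isotropic. Write $\delta(U)=\dim U-\dim BU$.

\begin{lemma}\label{Isotropy}
Let $U\subset A_{i-1}$ be a subspace, let $f\in A_{d+1-2i}$, and put
\[
U_f=\Bigl\{u\in U:\int fuw=0\text{ for all }w\in BU\Bigr\}.
\]
Then $\delta(U_f)\ge\delta(U)$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of the pairing $(u,w)\mapsto\int fuw$ on $U\times BU$. Its left kernel $U_f$ has dimension $\dim U-r$, and its right kernel has dimension $\dim BU-r$. The right kernel contains $BU_f$, because $\int fu(bu')=\int fu'(bu)=0$ for $u\in U$, $u'\in U_f$ and $b\in B$.
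\end{proof}

For the second step, let $P$ be the polynomial ring in $z_1,\ldots,z_n$. The relations $x_{-v}=x_v+z_v$ and $x_v^2=x_vz_v$ show that the monomials $x_S$ with $S\subset[n]$ generate $A$ as a $P$-module. Define
\[
F_k=\sum_{|S|\le k}Px_S\subset A,\qquad A_j^{(k)}=\Bigl\{u\in A_j:\int uF_{k-1}=0\Bigr\}.
\]
The spaces $A_j^{(k)}$ form a decreasing filtration of $A_j$, and $A_j^{(k)}=0$ for $k>d-j$.

\begin{lemma}\label{Level}
Let $1\le i\le d/2$, $\varepsilon\in\{0,1\}$ and $u\in A_{i-1}$. If $u^2z_w\theta_0^{\varepsilon}=0$ for every $w\in[n]$, then $u\in A_{i-1}^{(d+2-2i-\varepsilon)}$.
\end{lemma}

\begin{proof}
Let $\mu$ be a monomial of degree $d+1-2i-\varepsilon$ in the $x_{\pm v}$, and let $\nu$ be a monomial of degree $i+\varepsilon$ in the $z_v$. The span of such products $\mu\nu$ contains the degree $d+1-i$ part of $F_{d+1-2i-\varepsilon}$. It therefore suffices to show that $u\mu\nu=0$.

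Let $\bar\mu$ be obtained from $\mu$ by replacing each $x_{\pm v}$ with $z_v$, so that $\mu\bar\mu=\mu^2$ in $\field[\Delta]$. Let $J=\{1-\varepsilon,\ldots,d\}$. The monomial $\bar\mu\nu^2$ has degree $|J|+1$, so we can write it as $z_w\prod_{j\in J}z_{v_j}$. Put $c=\prod_{j\in J}a_{jv_j}$, and apply Lemma \ref{Frobenius} to a lift of $u$, with $f=z_w\theta_0^\varepsilon$ and $g=c\mu$. We have
\[
fg\theta_1\cdots\theta_d=\sum_{(w_j)\in[n]^J}\Bigl(\prod_{j\in J}a_{jv_j}a_{jw_j}\Bigr)\mu z_w\prod_{j\in J}z_{w_j}.
\]
The coefficient in parentheses is a square only if $w_j=v_j$ for all $j$. Hence $\varphi(fg\theta_1\cdots\theta_d)=\varphi(c^2\mu^2\nu^2)=c\mu\nu$, and $u\mu\nu=0$ in $A$.
\end{proof}

The third step rests on a linear form of Katona's intersecting shadow theorem \cite{Kat}. Let $\Lambda$ be the exterior algebra of $\field^n$, with its standard basis $\{\xi_S:S\subset[n]\}$. Let $\iota_v\xi_S=\xi_{S\setminus v}$ if $v\in S$, and $\iota_v\xi_S=0$ otherwise. For $1\le j\le d$ put $\partial_j=\sum_va_{jv}\iota_v$. For a family $\cF$ of subsets of $[n]$, let $\Lambda[\cF]$ be the span of the $\xi_S$ with $S\in\cF$.

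\begin{lemma}\label{Katona}
Let $k\le m\le d$ and $m<2k$. Let $\cF$ be a family of $k$-subsets of $[n]$ such that $|S\cup T|\le m$ for all $S,T\in\cF$. Then for every finite-dimensional space $E$ and every subspace $W\subset\Lambda[\cF]\otimes E$,
\[
\dim(\partial_1W+\cdots+\partial_dW)\ge\frac{k}{m-k+1}\dim W.
\]
\end{lemma}

\begin{proof}
We combine Kalai's algebraic shifting \cite{Kal} with Frankl's counting argument \cite{Fr}. Filtering $E$ by a complete flag and passing to associated graded spaces reduces us to $E=\field$. Put $t=2k-m\ge1$, so that any two members of $\cF$ share at least $t$ elements.

Adjoin new indeterminates to complete $(a_{jv})_{1\le j\le d}$ to a generic $n\times n$ matrix, and let $\xi'_1,\ldots,\xi'_n$ be the basis dual to its rows. In the corresponding basis $\{\xi'_S\}$ of $\Lambda$, the operator $\partial_j$, now defined for all $j\le n$, deletes the element $j$. Order sets of equal size by $S<T$ if $\min(S\triangle T)\in S$. For homogeneous $w\ne0$, let $\ini(w)$ be the least $S$ such that $\xi'_S$ occurs in $w$. Then $\ini(\partial_jw)=\ini(w)\setminus j$ if $j\in\ini(w)$, and $\ini(w\wedge w')=\ini(w)\cup\ini(w')$ if this union is disjoint. A subspace has as many initial sets as its dimension.

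The family $\cF'$ of initial sets of $\Lambda[\cF]$ is the exterior algebraic shift of $\cF$. It is shifted, meaning that it is closed under replacing an element of a set by a smaller element outside that set; this holds in every characteristic \cite{BK, Kal}. Any two members $\ini(w),\ini(w')$ of $\cF'$ share at least $t$ elements. Otherwise, apply $\partial_j$ to $w$ for each common element $j$, and call the result $w''$. Then $w''\wedge w'\ne0$ by its initial set. But in the standard basis every set occurring in $w''$ meets every member of $\cF$, so $w''\wedge w'=0$.

For a set $S$, put $\rho_S(j)=2|S\cap[j]|-j$. We claim that every $S=\{s_1<\cdots<s_k\}\in\cF'$ has $\rho_S(j)\ge t$ for some $j\le m$. If not, then $s_q>2q-t$ for $t\le q\le k$. By shiftedness, $\cF'$ then contains both
\[
[t-1]\cup\{t,t+2,\ldots,m\}\quad\text{and}\quad[t-1]\cup\{t+1,t+3,\ldots,m+1\},
\]
which share only $t-1$ elements. This proves the claim.

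Let $S\in\cF'$ be an initial set of $W$, and let $j\le m$ be the largest index with $\rho_S(j)\ge t$. Since $\rho_S(m)\le t$, we have $\rho_S(j)=t$. Deleting one element of $S\cap[j]$ produces $(j+t)/2$ sets $T$, each of which is an initial set of $\partial_1W+\cdots+\partial_dW$. Such a $T$ determines $j$, as the largest index at most $m$ with $\rho_T(j)\ge t-2$. So $T$ is produced from at most $|[j]\setminus T|=(j-t+2)/2$ sets $S$. The lemma follows by double counting for each $j$, because
\[
\frac{j+t}{j-t+2}\ge\frac{m+t}{m-t+2}=\frac k{m-k+1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{HighLevel}
Let $k_0\ge1$, and let $U\subset A_j^{(k_0)}$ be a subspace. If $\cC_{k_0}$ is intersecting, then $\delta(U)\le0$. If $2k_0\ge d+2$ and $U\ne0$, then $\delta(U)<0$.
\end{proposition}

\begin{proof}
For $u\in A_j^{(k)}$, define its leading term
\[
\lambda_k(u)=\sum_{|S|=k}\xi_S\otimes\Bigl(f\mapsto\int ux_Sf\Bigr)\in\Lambda^k\otimes(P_{d-j-k})^*.
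\]
The kernel of $\lambda_k$ is $A_j^{(k+1)}$. We need two more properties.

First, $\lambda_k(u)\in\Lambda[\cC_k]\otimes(P_{d-j-k})^*$. Indeed, every signing $\sigma$ of a $k$-set $S$ satisfies $x_\sigma\equiv x_S$ modulo $F_{k-1}$. If $S\notin\cC_k$, then some $x_\sigma$ is zero, so $x_S\in F_{k-1}$.

Second, for $v\in[n]$ we have $x_vu\in A_{j+1}^{(k-1)}$ and $\lambda_{k-1}(x_vu)=\iota_v\lambda_k(u)$. This is because $x_vx_T=x_{T\cup v}$ if $v\notin T$, while $x_vx_T=z_vx_T\in F_{|T|}$ if $v\in T$. Consequently $\lambda_{k-1}(e_lu)=\partial_l\lambda_k(u)$ for $1\le l\le d$.

Put $W_k=\lambda_k(U\cap A_j^{(k)})$. Filtering $U$ and $BU$ gives
\[
\dim U=\sum_{k\ge k_0}\dim W_k,\qquad\dim BU\ge\sum_{k\ge k_0}\dim(\partial_1W_k+\cdots+\partial_dW_k).
\]
If $\cC_{k_0}$ is intersecting, then so is $\cC_k$ for $k_0\le k\le d$. By Lemma \ref{BU}, we may apply Lemma \ref{Katona} to $\cC_k$ with $m=\min(d,2k-1)$, and then $k/(m-k+1)\ge1$. If $2k_0\ge d+2$, we apply it with $m=d$, and then $k/(m-k+1)>1$.
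\end{proof}

\begin{proof}[Proof of Theorem \ref{Expansion}]
Suppose that the inequality fails, and choose $U\subset A_{i-1}$ of least dimension with $\delta(U)>0$. By Lemma \ref{Isotropy}, $U_f=U$ for every $f\in A_{d+1-2i}$. Since the pairing on $A$ is perfect, $U\cdot BU=0$. In particular, $u^2z_w=0$ for all $u\in U$ and $w\in[n]$. Lemma \ref{Level} gives $U\subset A_{i-1}^{(d+2-2i)}$, and Proposition \ref{HighLevel} gives $\delta(U)\le0$, a contradiction.

If $i\le(d+3)/4$, then $2(d+2-2i)>d$, so $\cC_{d+2-2i}$ is intersecting by Lemma \ref{BU}.
\end{proof}

\section{Applications}\label{sect:app}

\subsection{Inequalities}

Let $M=NA$. This space takes the place of the antisymmetric component in Stanley's proof. Lemma \ref{Smith} and \eqref{dimW} give
\begin{equation}\label{dimM}
\dim\widehat H(A_j)=\binom dj,\qquad\dim M_j=\frac12\left(h_j(\Delta)-\binom dj\right).
\end{equation}

\begin{theorem}\label{Criterion}
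Let $1\le i\le d/2$. If $\cC_{d+2-2i}$ is intersecting, then $g_i(\Delta)\ge\binom di-\binom d{i-1}$.
\end{theorem}

\begin{proof}
Each $b\in B$ is invariant, so $b\,Ny=N(by)$ for all $y\in A$. Thus $BM_{i-1}\subset M_i$, and Theorem \ref{Expansion} gives $\dim M_i\ge\dim M_{i-1}$. Now use \eqref{dimM}.
\end{proof}

Together with the last sentence of Theorem \ref{Expansion}, this proves Theorem \ref{Main}.

\subsection{The case of equality}

\begin{theorem}\label{Equality}
Let $1\le i\le d/4$, and suppose that $g_i(\Delta)=\binom di-\binom d{i-1}$. Then $g_j(\Delta)=\binom dj-\binom d{j-1}$ for $i\le j\le d/2$. Moreover, there is a $d$-element set $S_0\subset[n]$ such that $\Delta$ contains every face of $C_{S_0}$ of dimension at most $d-i$.
\end{theorem}

Put $\bar A=A/\theta_0A$. The quotient $A/(z_1,\ldots,z_n)$ of $\bar A$ has the basis $\{x_S:S\in\cC_j\}$ in degree $j$. The following lemma adapts the main argument of \cite{NZ} to characteristic two.

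\begin{lemma}\label{Propagation}
If $\tau$ acts trivially on $\bar A_i$ for some $i\ge1$, then $\dim\bar A_j=|\cC_j|$ for all $j>i$.
\end{lemma}

\begin{proof}
It suffices to show that $z_v\bar A_i=0$ for all $v$. In $\bar A$, a monomial of degree $i+1$ is unchanged when $\tau$ is applied to all of its factors but one. It therefore vanishes if two of its factors belong to the same orbit. Using this move twice, we see that the monomial is also unchanged when $\tau$ is applied to exactly two factors. So for $S\subset[n]$ with $|S|=i+1$, the element
\[
y_S=z_vx_\sigma\in\bar A\qquad(v\in S,\ \sigma\text{ a signing of }S\setminus v)
\]
does not depend on $v$ or $\sigma$. We must show that every $y_S$ is zero.

Fix $Q\subset[n]$ with $|Q|=i-1$, and let $J=\{v\in[n]\setminus Q:Q\cup v\in\cC_i\}$. Suppose that $|J|\ge d+2$. Choose a non-zero vector $(\gamma_v)_{v\in J}$ with $\sum_va_{jv}\gamma_v=0$ for $0\le j\le d$. Let $s$ and $s_q$ $(q\in Q)$ be commuting variables of square zero. The substitution $x_{\pm q}\mapsto s_q$ for $q\in Q$ and $x_v\mapsto\gamma_vs$ for $v\in J$, with all other variables sent to zero, kills $I_\Delta$ and $\theta_0,\ldots,\theta_d$. If $\gamma_v\ne0$, it kills $\tau(x_Qx_v)$ but not $x_Qx_v$. This contradicts the hypothesis, so $|J|\le d+1$.

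Now let $w\in[n]\setminus Q$. Then $y_{Q\cup\{v,w\}}=0$ unless $v\in J$, so
\[
0=\theta_jx_{Q\cup w}=\sum_{v\in J\setminus w}a_{jv}\,y_{Q\cup\{v,w\}}\qquad(0\le j\le d).
\]
The columns of $(a_{jv})$ indexed by $J$ are linearly independent. Hence every $y_{Q\cup\{v,w\}}$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Equality}]
By \eqref{dimM}, $\dim M_{i-1}=\dim M_i$, so $\delta(M_{i-1})\ge0$. Let $L$ be the kernel of $\theta_0\colon M_{i-1}\to M_i$. Choose $U\subset A_{i-1}$ of least dimension with $L\subset U$ and $\delta(U)\ge0$. For $f\in\theta_0A_{d-2i}$ we have $L\subset U_f$, so $U_f=U$ by Lemma \ref{Isotropy}. Hence $u^2z_w\theta_0=0$ for all $u\in U$ and $w\in[n]$, and Lemma \ref{Level} gives $U\subset A_{i-1}^{(d+1-2i)}$. Since $2(d+1-2i)\ge d+2$, Proposition \ref{HighLevel} forces $U=0$. Thus $\theta_0\colon M_{i-1}\to M_i$ is bijective.

The filtration $M\subset\ker N\subset A$ has successive quotients $M$, $\widehat H(A)$ and $M$. The form $\theta_0$ acts as zero on $\widehat H(A)$, because $\theta_0y=N(e_0y)$ for invariant $y$. By the snake lemma and \eqref{dimM}, the map $\theta_0\colon A_{i-1}\to A_i$ has a kernel of dimension $\binom d{i-1}$ and a cokernel of dimension $\binom di$. For every $j$, the kernel of $\theta_0$ on $A_{j-1}$ is dual to $\bar A_{d+1-j}$. Therefore
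\begin{equation}\label{barA}
\dim\bar A_i=\binom di,\quad\dim\bar A_{d+1-i}=\binom d{i-1},\quad g_j=\dim\bar A_j-\dim\bar A_{d+1-j}.
\end{equation}

Since $M_i\subset\theta_0A$, the involution acts trivially on $\bar A_i$. Lemma \ref{Propagation} and \eqref{barA} give
\[
|\cC_{d+1-i}|=\binom d{d+1-i},\qquad|\cC_i|\le\binom di.
\]
We now use the Kruskal--Katona theorem in Lov\'asz's form, with its equality case (see \cite{Kee}). For $1\le i<k\le d$, it says that the members of a family of $\binom dk$ sets of size $k$ have at least $\binom di$ subsets of size $i$ in total, with equality only if the family consists of all $k$-subsets of a $d$-set. It follows that there is a $d$-set $S_0$ such that $\cC_j=\binom{S_0}j$ for $j=d+1-i$ and for $j=i$, and hence for all $j$ in between. This proves the second assertion. The first follows from Lemma \ref{Propagation} and \eqref{barA}.
\end{proof}

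\subsection{A bound in every degree}

If $\tau$ is allowed to permute the parameters, then Lemma \ref{Frobenius} produces an invariant Lefschetz element. The Tate cohomology becomes smaller, so the resulting bound is weaker than \eqref{bound} in general.

\begin{theorem}\label{AllDegrees}
For $1\le i\le d/2$,
\[
g_i(\Delta)\ge\sum_{s\ge0}\binom is\binom{d+1-2i}{i-2s}\ge\binom i{\lfloor i/2\rfloor}.
\]
\end{theorem}

\begin{proof}
Adjoin indeterminates $b_{sv}$ for $s\in[i]$ and $v\in\pm[n]$, and let $\eta_s=\sum_vb_{sv}x_v$. The forms
\[
\eta_1,\tau\eta_1,\ldots,\eta_i,\tau\eta_i,\theta_1,\ldots,\theta_{d-2i}
\]
restrict on each facet to a matrix of distinct indeterminates, so they are an l.s.o.p. Let $A'$ be the corresponding Artinian reduction, and suppose that $u\in A'_{i-1}$ satisfies $\theta_0u=0$.

Let $\sigma=\{v_0,\ldots,v_i,w_1,\ldots,w_{d-2i}\}$ be any face with $d+1-i$ vertices. Apply Lemma \ref{Frobenius} to the new l.s.o.p., with $f=\theta_0$ and $g=c\,x_{v_i}x_{w_1}\cdots x_{w_{d-2i}}$, where
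\[
c=a_{0,|v_0|}\prod_{j=1}^{d-2i}a_{j,|w_j|}\prod_{s=1}^ib_{s,v_{s-1}}b_{s,-v_s}.
\]
Expand the product of $\theta_0$ and the $d$ parameters as a polynomial in the $a$'s and $b$'s. The only monomial in it whose product with $c$ is a square is $c$ itself. So the only term that survives $\varphi$ is
\[
c^2\,z_{|v_0|}\,x_{v_i}\prod_{s=1}^i\bigl(x_{v_{s-1}}x_{v_s}+x_{-v_{s-1}}x_{-v_s}\bigr)\prod_{j=1}^{d-2i}x_{w_j}z_{|w_j|}=c^2x_\sigma^2.
\]
Thus $ux_\sigma=0$ for all such $\sigma$, and $u=0$.

Since $A'$ has socle only in degree $d$, multiplication by $\theta_0$ is also injective in all lower degrees. Hence $g_i=\dim(A'/\theta_0A')_i$, and Lemma \ref{Smith} applies to the $d$ parameters followed by $\theta_0$. These forms consist of $i$ interchanged pairs and $d+1-2i$ fixed forms. Counting invariant $i$-subsets gives the first inequality, and the term $s=\lfloor i/2\rfloor$ gives the second.
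\end{proof}

\section{A sphere with no equivariant Lefschetz property}\label{sect:counter}

Sawaske \cite{Saw} noted that his conjecture would follow from the existence of a Lefschetz element that is homogeneous for the group action. Such an element need not exist, even for spheres.

\begin{theorem}\label{Counterexample}
There are a cs PL $(d-1)$-sphere $\Delta$ and an integer $1\le i\le d/2$ with the following property. Let $\field$ be any field, and let $\Theta$ be an l.s.o.p.\ contained in the span of the forms $x_v-x_{-v}$, or in the span of the forms $x_v+x_{-v}$. Then $A=\field[\Delta]/(\Theta)$ has a subspace $U\subset A_{i-1}$ with $\dim A_1U<\dim U$. In particular, no linear form is injective from $A_{i-1}$ to $A_i$.
\end{theorem}

We use three facts from PL topology.
\begin{enumerate}\itemsep0em
\item[(a)] The closure of the complement of a PL $m$-ball in a PL $m$-sphere is a PL $m$-ball \cite[Corollary 3.13]{RS}.
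\item[(b)] If $m\ge2k+2$, then any two PL embeddings of a compact $k$-dimensional polyhedron in $S^m$ differ by a PL homeomorphism of $S^m$ \cite{Gug}.
\item[(c)] If a finite simplicial complex has a PL embedding in $S^m$, then it is a subcomplex of a PL triangulation of $S^m$ \cite{AP}.
\end{enumerate}
For a simplicial complex $K$, let $OK=\bigcup_{S\in K}C_S$ be its \textbf{octahedralization}. Embeddings of such complexes are studied in \cite{ADOS}. Put $p_K(t)=\sum_{S\in K}t^{|S|}$.

\begin{lemma}\label{Strip}
There is a $6$-dimensional complex $K$ on $25$ vertices such that $OK$ has a PL embedding in $S^8$ and the average size $p_K'(1)/p_K(1)$ of a face exceeds $9/2$.
\end{lemma}

\begin{proof}
Let $K_1$ be the complex on $\ZZ/16\ZZ$ whose faces are the proper subsets of the arcs $\{v,\ldots,v+7\}$. Let $K$ consist of two copies of $K_1$ glued along the simplex $T=\{1,\ldots,7\}$. Then
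\[
p_K(t)=2\bigl(1+16t(1+t)^7-16t^8\bigr)-(1+t)^7.
\]
So $p_K(1)=3938$ and $p_K'(1)=17728>17721=\frac92p_K(1)$.

Let $Y=\{y\in\RR^8:\sum|y_u|=1\}$, with coordinates indexed by $\ZZ/8\ZZ$. For $v\in\ZZ$, let $\epsilon_v$ be the unit vector indexed by $v$ modulo $8$, and place the two signed copies of $v$ at $(\pm\epsilon_v,v)\in Y\times\RR$. Extending linearly maps $C_{\{v,\ldots,v+7\}}$ homeomorphically onto the graph of
\[
H_v(y)=\sum_{u=v}^{v+7}u|y_u|.
\]
We have $H_{v+1}(y)-H_v(y)=8|y_v|$. So for $v<v'$, the graphs of $H_v$ and $H_{v'}$ meet exactly where $y_v=\cdots=y_{v'-1}=0$, which is the image of the common part of the two cross-polytopes. The map is therefore injective on the union of all these cross-polytopes. Dividing by translation by $16$ gives a PL embedding of $OK_1$ in $Y\times\RR/16\ZZ$.

The set
\[
D=\{(y,h):y_0\ge0,\ H_0(y)+y_0\le h\le H_0(y)+2y_0\}
\]
is the join of $C_T$ with a segment, so it is a PL $8$-ball. Apart from $C_T\subset\partial D$, it lies strictly between the graphs of $H_0$ and $H_1$. Hence it embeds in $Y\times\RR/16\ZZ$ and meets $OK_1$ exactly in $C_T$. The projection of $OK_1\cup D$ to $Y$ misses the open facet on which all coordinates are negative. Thus $OK_1\cup D$ lies in the product of a PL $7$-ball and a circle, which embeds in $S^8$. Remove the interior of $D$ from $S^8$, and double the remaining ball along its boundary. By (a) the result is a PL $8$-sphere, and it contains $OK$.
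\end{proof}

\begin{proof}[Proof of Theorem \ref{Counterexample}]
Let $K$ be as in Lemma \ref{Strip}, and write $p_K(t)^j=\sum_kc_kt^k$. We claim that for large $j$ there is a $k$ with
\begin{equation}\label{growth}
2k\ge9j+3\quad\text{and}\quad c_k>c_{k-1}.
\end{equation}
Otherwise $c_k\le c_{k_0}$ for all $k\ge k_0=\lceil(9j+1)/2\rceil$, so $p_K(1)^j\le(7j+1)\sum_{k\le k_0}c_k$. But the average face size of $K$ exceeds $9/2$, so by the Chernoff bound the last sum is an exponentially small fraction of $p_K(1)^j$. This proves the claim.

Fix $j$ and $k$ satisfying \eqref{growth}, and note that $k\le7j$. Put $d=25j+1$, $r=k+8j$ and $i=d+1-r$. Then $1\le i\le d/2$. Consider the polynomial
\begin{equation}\label{series}
p_K(t)^j(1+qt)^{8j}.
\end{equation}
Its coefficient of $t^r$ minus its coefficient of $t^{r-1}$ is $(c_k-c_{k-1})q^{8j}+O(q^{8j-1})$. Fix a positive integer $q$ for which this difference is positive.

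Let $\Gamma$ be the join of $j$ copies of $OK$. It is a cs subcomplex of $\Sigma=C_{[25j]}$ of dimension $7j-1$. Let $L$ be the join of $8j$ sets of $q+d$ isolated vertices each. Each of these sets embeds in a circle, so $\Gamma*L$ has a PL embedding in $S^{9j-1}*S^{16j-1}\cong|\Sigma|$. By (b), there is such an embedding $\psi\colon\Gamma*L\to|\Sigma|$ that is the inclusion on $\Gamma$.

Let $X$ be the union of $\Gamma*L$ and a cone $o*\Sigma$, glued along $\Gamma$. Let $\beta$ be the simplexwise linear function on $\Gamma*L$ that is $0$ on $\Gamma$ and $1$ on $L$. The map $(\psi,\beta)$ embeds $\Gamma*L$ in $|\Sigma|\times[0,1]$, meeting $|\Sigma|\times\{0\}$ exactly in $\Gamma$. Coning off both ends of this cylinder gives a PL embedding of $X$ in $S^{d-1}$. By (c), $X$ is a subcomplex of a PL $(d-1)$-sphere. By (a), removing the interior of $o*\Sigma$ leaves a PL ball $Z$ with boundary $\Sigma$ that contains $\Gamma*L$.

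We make $\Sigma$ an induced subcomplex of $Z$ by stellar subdivisions at the interior faces whose vertices all lie in $\Sigma$. None of these faces is in $\Gamma*L$, so $\Gamma*L$ is unaffected. Now glue two copies of $Z$ along $\Sigma$ by the antipodal map. The result is a cs PL $(d-1)$-sphere $\Delta\supset\Gamma*L$ whose involution extends that of $\Gamma$.

Let $\Theta$ lie in the span of the forms $x_v+sx_{-v}$, where $s=\pm1$. We construct a quotient $Q$ of $\field[\Gamma*L]=\field[\Gamma]\otimes\field[L]$. Divide $\field[\Gamma]$ by all the forms $x_v+sx_{-v}$; the quotient has Hilbert series $p_K(t)^j$. Divide each of the $8j$ tensor factors of $\field[L]$ by all quadrics and by a $d$-dimensional space of linear forms containing the restrictions of $\theta_1,\ldots,\theta_d$; each quotient has Hilbert series $1+qt$. The resulting algebra $Q$ has Hilbert series \eqref{series}, and $\Theta$ vanishes in it. So $Q=A/I$ for a homogeneous ideal $I$.

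Let $U\subset A_{d-r}=A_{i-1}$ be the orthogonal complement of $I_r$. Then $A_1U$ is orthogonal to $I_{r-1}$, and
\[
\dim A_1U\le\dim Q_{r-1}<\dim Q_r=\dim U.\qedhere
\]
\end{proof}

\section{Comments}\label{sect:comments}

Intersecting families are part of the problem itself. Let $K$ be a complex on $d+1$ points that contains exactly one set from each complementary pair. Its Bier sphere is a cs $(d-1)$-sphere. By the formula of \cite{BPSZ}, it has $g_i=\binom{d+1}i-2|\cF|$, where $\cF$ is the intersecting family of $i$-element non-faces of $K$. For these spheres, \eqref{bound} is the Erd\H{o}s--Ko--Rado theorem.

Theorem \ref{Counterexample} does not disprove \eqref{bound}. It does show that the remaining cases cannot all be obtained from the matching property of a symmetric Artinian reduction.

\begin{question}
Does \eqref{bound} hold for cs spheres when $(d+3)/4<i\le d/2$?
\end{question}

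The case $d=4$, $i=2$ follows from \cite{CJT}, and also from Theorem \ref{AllDegrees}. The first case not covered by our results is $d=6$, $i=3$, where Theorem \ref{AllDegrees} gives $g_3\ge3$ and \eqref{bound} predicts $g_3\ge5$.

Finally, Lemma \ref{BU} uses both the topology of the sphere and the fact that the group has order two. Sawaske's conjecture assumes neither.

\begin{question}
Is there a constant $c>0$ such that the conjecture of \cite{Saw} holds in degrees $i\le cd$ for all orientable triangulated manifolds with a free action of $\ZZ/p\ZZ$?
\end{question}

\end{document}
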